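\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathscr{O}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sU{\mathscr{U}}
\newcommand\sV{\mathscr{V}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\loc{\mathrm{loc}}

\begin{document}

\title[A logarithmic barrier for boundary-degenerate operators]
{A logarithmic barrier and perturbations of local maxima for
boundary-degenerate linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feehan's perturbation theorem for operators
$Au=-\tr(aD^2u)-\langle b,Du\rangle+cu$ whose coefficient $a$ vanishes along
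part of the boundary. The theorem turns an $A$-subharmonic function with a
strict local maximum on that part into a strictly $A$-subharmonic function with
an interior maximum. Our perturbation is a smoothed multiple of
$(\langle x,\nu\rangle-\kappa|x|)\log(1/|x|)$ on a cone about the inward normal,
$\nu$. The proof uses no boundary point lemma and no change of variables. It
uses no strict ellipticity either, so the parabolic theorem is a special case.
It also allows a $C^1$ boundary, a bounded tangential drift, and a function $u$
that is only Lipschitz up to the boundary.
\end{abstract}

\subjclass[2020]{Primary 35B50; secondary 35J70, 35K65}
\keywords{Barriers, boundary-degenerate operators, maximum principles}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that the second-order coefficient, $a$, of a linear elliptic operator,
$A$, vanishes along a portion, $\partial_0\sO$, of the boundary of an open subset
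$\sO\subset\RR^d$. In the theory of Fichera and of Ole{\u\i}nik and
Radkevi\v{c} \cite{OR}, the sign of the Fichera function decides whether
boundary data are needed there. Daskalopoulos and Hamilton \cite{DH} observed
that regularity of the solution can take the place of this sign condition. Their
maximum principle, like those of Epstein and Mazzeo \cite{EM} and Feehan
\cite{Fell,Fpar}, concerns functions $u$ for which $\tr(aD^2u)$ extends
continuously by zero to $\partial_0\sO$.

Feehan \cite{F} showed that it is enough for $u$ to be $C^1$ up to
$\partial_0\sO$. His central result, \cite[Theorem 1.2]{F} together with its
parabolic counterpart \cite[Theorem 1.5]{F}, moves a strict local maximum from
$\partial_0\sO$ into the interior, where the classical theory applies. The proof
has four ingredients:
\begin{enumerate}
\item a diffeomorphism that straightens a $C^{1,\alpha}$ boundary and is smooth
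away from it \cite[Lemma B.1]{F};
\item a second diffeomorphism that removes the tangential drift
\cite[Lemmas 2.1 and 3.5]{F};
\item Hopf lemmas for boundary-degenerate operators, proved in
\cite{Fell,Fpar};
\item a quadratic perturbation, estimated on each face of a cylinder with a
curved side, once in the elliptic case and again in the parabolic case.
\end{enumerate}
The purpose of this article is to replace all four by one explicit function.
The resulting proof, in \S\ref{subsec:proof}, needs only calculus and
compactness.

\subsection{Motivation from one-dimensional examples}
\label{subsec:motivation}
Let $Au=-xu''-\beta u'$ on $(0,1)$, where $\beta>0$, and let $h=x\log(1/x)$.
Then
\[
Ah=1+\beta-\beta\log(1/x)<0\quad\text{near }x=0,
\qquad\text{and}\qquad h'(0+)=+\infty.
\]
If $u$ is Lipschitz and has a strict maximum at $0$, then $u+\eps h$ rises above
$u(0)$ for every $\eps>0$. For small $\eps$ it falls below $u(0)$ again at a
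fixed point near $0$, and so it has an interior maximum. The slope of $h$ is
infinite, so we need not know that $u'(0)<0$. This is why no Hopf lemma is
required. In higher dimensions we use a function with the same growth that
vanishes on the side of a cone. The cone fits inside $\sO$, so the boundary can
be left as it is.

The argument uses a finite slope for $u$, an inward drift, and linear vanishing
of $a$. None of these can be dropped. Indeed, $-x^{1-\beta}$ solves
$xu''+\beta u'=0$ for $0<\beta<1$, while $-x$ solves $xu''=0$, and
$-\int_0^xe^{-2\sqrt y}\,dy$ solves $\sqrt x\,u''+u'=0$. Each has a strict
maximum at $0$.

\subsection{The operators and the properties of their coefficients}

\subsubsection{The elliptic operator}
Let $\sO\subset\RR^d$ be open, $d\geq1$, and let
\begin{equation}
\label{eq:A}
Au:=-\tr(aD^2u)-\langle b,Du\rangle+cu\quad\text{on }\sO,
\end{equation}
where $a(x)$ is symmetric and non-negative definite. As in \cite{F}, we write
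$\partial_0\sO$ for the interior, relative to $\partial\sO$, of the set of
boundary points at which $a$ has limit zero, and put
$\underline\sO:=\sO\cup\partial_0\sO$.

Suppose that $\partial\sO$ is $C^1$ near a point $\bar x$. Extend the inward
unit normal to a continuous unit vector field, $\vec n$, near $\bar x$, and set
\[
\nu:=\vec n(\bar x),\qquad b^\perp:=\langle b,\vec n\rangle,\qquad
b^\parallel:=b-b^\perp\vec n.
\]
Our only condition on the coefficients is that, for some positive constants
$K_0$ and $\beta$ and at all points $x\in\sO$ near $\bar x$,
\begin{equation}
\label{eq:H}
|a|\leq K_0|x-\bar x|,\qquad |b^\parallel|\leq K_0,\qquad |c|\leq K_0,\qquad
b^\perp\geq\beta.
\end{equation}

\subsubsection{The parabolic operator}
Let $\sQ\subset\RR^{d+1}$ be open, with points $P=(t,x)$, and let
\begin{equation}
\label{eq:L}
Lu:=-u_t-\tr(aD^2u)-\langle b,Du\rangle+cu\quad\text{on }\sQ,
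\end{equation}
where $D$ denotes spatial differentiation. We write $\partial_0\sQ$ for the
relatively open part of $\partial\sQ$ on which $a$ has limit zero and the normal
has no time component. We assume that it is $C^1$, and put
$\underline\sQ:=\sQ\cup\partial_0\sQ$. Near a point
$\bar P=(\bar t,\bar x)\in\partial_0\sQ$, after a spatial rotation, $\sQ$ is
given by $x_d>g(t,x_1,\ldots,x_{d-1})$ with $g_t=0$. Thus
\begin{equation}
\label{eq:product}
\text{near $\bar P$, the set $\sQ$ is the product of an interval and a domain in
$\RR^d$.}
\end{equation}
We define $\nu$, $b^\perp$, and $b^\parallel$ using the spatial normal, and say
that \eqref{eq:H} holds at $\bar P$ if its inequalities hold at all
$(t,x)\in\sQ$ near $\bar P$.

\subsection{Summary of main results}
We begin with the elliptic theorem.

\begin{thm}[Moving a boundary maximum into the interior for the operator $A$]
\label{thm:elliptic}
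Let $\partial\sO$ be $C^1$ near $\bar x\in\partial\sO$, and let the coefficients
of $A$ obey \eqref{eq:H}. Suppose that $u\in C(\sO\cup\{\bar x\})$, that
$u<u(\bar x)$ on $\sO\cap B_\delta(\bar x)$ for some $\delta>0$, and that
\begin{equation}
\label{eq:slope}
\liminf_{\tau\downarrow0}\frac{u(\bar x+\tau\nu)-u(\bar x)}{\tau}>-\infty.
\end{equation}
Then there are a bounded, convex, open set $\sU$ with
$\bar x\in\bar\sU\subset\sO\cup\{\bar x\}$ and a function $w\in C^\infty(\RR^d)$
such that
\begin{enumerate}
\item $w(\bar x)=0$ and $Aw<0$ on $\sU$;
\item $v:=u+w$ attains its maximum over $\bar\sU$ at a point $x^0\in\sU$, and
$v(x^0)>u(\bar x)$.
\end{enumerate}
In particular, if $u$ belongs to $C^2(\sO)$ or $W^{2,d}_{\loc}(\sO)$ and
$Au\leq0$, then $Av<0$ on $\sU$.
\end{thm}

\begin{rmk}[Theorem \ref{thm:elliptic} contains Feehan's elliptic theorem]
\label{rmk:elliptic}
In \cite[Theorem 1.2]{F}, the point $\bar x$ lies in $\partial_0\sO$, which is
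$C^{1,\alpha}$, and the hypotheses give \eqref{eq:H} as follows.
\begin{enumerate}
\item The matrix $a$ vanishes on $\partial_0\sO$ and is locally Lipschitz along
it. This is the first inequality.
\item Either $b^\parallel$ vanishes on $\partial_0\sO$ and is locally Lipschitz
along it, or $b\in C^2(\underline\sO;\RR^d)$. Each alternative gives the second.
\item The function $c$ is non-negative and locally bounded above on
$\underline\sO$. This gives the third.
\item One has $b^\perp>0$ on $\partial_0\sO$. As $b$ is defined on $\sO$, this
refers to limits from the interior, and so gives the fourth. It is used in the
same way in Step 1 of the proof in \cite{F}.
\end{enumerate}
Moreover, $u\in C^1(\underline\sO)$ there, which implies \eqref{eq:slope}. The
conclusion in \cite{F} is the one above, except that it asks only for $\sU$ to be
connected, with $\bar\sU\subset\underline\sO$, and for
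$w\in C^2(\sO)\cap C^1(\RR^d)$. We do not need the remaining hypotheses, namely
interior strict ellipticity and a sign for $u(\bar x)$. Theorem
\ref{thm:elliptic} also confirms the expectation, stated in a footnote in
\cite{F}, that a $C^1$ boundary suffices.
\end{rmk}

\begin{thm}[Moving a boundary maximum into the interior for the operator $L$]
\label{thm:parabolic}
Let the coefficients of $L$ obey \eqref{eq:H} at
$\bar P=(\bar t,\bar x)\in\partial_0\sQ$. Suppose that
$u\in C(\sQ\cup\{\bar P\})$, that $u<u(\bar P)$ on $\sQ\cap B_\delta(\bar P)$
for some $\delta>0$, and that $u(\bar t,\cdot)$ obeys \eqref{eq:slope}. Then
there are a bounded, convex, open set $\sV$ with
$\bar P\in\bar\sV\subset\sQ\cup\{\bar P\}$ and a function
$w\in C^\infty(\RR^{d+1})$ such that
\begin{enumerate}
\item $w(\bar P)=0$ and $Lw<0$ on $\sV$;
\item $v:=u+w$ attains its maximum over $\bar\sV$ at a point $P^0\in\sV$, and
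$v(P^0)>u(\bar P)$.
\end{enumerate}
In particular, if $u$ belongs to $C^2(\sQ)$ or $W^{2,d+1}_{\loc}(\sQ)$ and
$Lu\leq0$, then $Lv<0$ on $\sV$.
\end{thm}

\begin{rmk}[Theorem \ref{thm:parabolic} contains Feehan's parabolic theorem]
The comparison with \cite[Theorem 1.5]{F} is as in Remark \ref{rmk:elliptic},
apart from one point. The Lipschitz hypothesis there bounds $|a(t,x)|$ by a
multiple of the parabolic distance from $(t,x)$ to a neighborhood of $\bar P$ in
$\partial_0\sQ$. By \eqref{eq:product}, that neighborhood contains $(t,\bar x)$
for $t$ near $\bar t$. The distance is therefore at most $|x-\bar x|$, as
\eqref{eq:H} requires.
\end{rmk}

\subsection{Applications to maximum principles}
When $Au\leq0$, the function $v$ in Theorem \ref{thm:elliptic} is meant to
contradict the classical maximum principle. For this we need the usual interior
conditions:
\begin{equation}
\label{eq:interior}
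\begin{gathered}
c\geq0,\text{ and on each compact subset of the interior,}\\
a,b,c\text{ are bounded and }a\geq\lambda I\text{ for some }\lambda>0.
\end{gathered}
\end{equation}

\begin{thm}[Strong maximum principle for the operator $A$]
\label{thm:strong}
Let $\sO$ be a domain with $\partial_0\sO$ of class $C^1$. Assume
\eqref{eq:interior}, and \eqref{eq:H} at each point of $\partial_0\sO$. Let $u$
in $C^2(\sO)$ or $W^{2,d}_{\loc}(\sO)$ be locally Lipschitz on $\underline\sO$,
with $Au\leq0$. If $u$ attains a maximum $M$ over $\underline\sO$, and $M\geq0$
or $c=0$, then $u$ is constant.
\end{thm}

This corresponds to \cite[Theorems 1.8 and 2.6]{F}. Local boundedness of $a$ and
$b$ is not listed in those statements, but it is a hypothesis of the Hopf lemma
\cite[Lemma 2.4]{F} on which they rest. A weak maximum principle and a parabolic
strong maximum principle appear as Corollary \ref{cor:weak} and Theorem
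\ref{thm:strong_parabolic}.

\subsection{Comparison with classical barriers}
The plan of moving the maximum into the interior is Feehan's. Adding a small
multiple of a barrier is the method of the classical boundary point lemma
\cite[Lemma 3.4]{GT}, and barriers on cones go back to Miller \cite{Miller} and
Oddson \cite{Oddson}. The function $x_d\log(1/|x|)$ is a known example of an
infinite normal derivative caused by a singular drift; see Nazarov
\cite[Remark 4]{Nazarov} and the references there. For the model operator
$x_d\Delta+\beta\partial_{x_d}$ with $0<\beta<1$, the Hopf principle of Cabr\'e
and Sire \cite[Proposition 4.11]{CS} already exhibits an infinite slope. Viewing
a parabolic operator as a degenerate elliptic one is standard \cite{OR}. Our
contribution is the observation that one logarithmic barrier on a cone proves
both of Feehan's theorems. We know of no earlier proof of them other than his.

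\subsection{Outline and conventions}
Section \ref{sec:elliptic} treats $A$ and Section \ref{sec:parabolic} treats
$L$. Matrix norms are operator norms, so $\tr a\leq d|a|$ and
$|\tr(aX)|\leq(\tr a)|X|$. A domain is a connected open set. The spaces
$C^2(\sQ)$ and $W^{2,d+1}_{\loc}(\sQ)$ are parabolic, with one derivative in $t$
and two in $x$. In the Sobolev setting, the coefficients are measurable and
inequalities involving them hold almost everywhere. Results of \cite{F} are
numbered as in its arXiv version of April 2020.

\section{Maximum principles for the elliptic operator}
\label{sec:elliptic}

\subsection{Moving the maximum into the interior}
\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
We may take $\bar x=0$.

\begin{step}[Choice of the cone]
Since $\vec n(x)\to\nu$ as $x\to0$, the bounds \eqref{eq:H} give
\[
\langle b,\nu\rangle
=b^\perp\langle\vec n,\nu\rangle+\langle b^\parallel,\nu-\vec n\rangle
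\geq\tfrac12b^\perp\geq\tfrac12\beta
\]
near $0$. As $|b|\leq b^\perp+K_0$, there is a constant $K\geq1$ such that, near
$0$,
\begin{equation}
\label{eq:K}
0<\frac{\tr a}{|x|}+|b|+|c|\leq K\langle b,\nu\rangle.
\end{equation}
Put $\kappa:=1/(2K)$ and consider the convex, open, truncated cone
\[
\sU:=\{x\in\RR^d:\ \kappa|x|<\langle x,\nu\rangle,\ |x|<r\}.
\]
Near $0$, the set $\sO$ is the region above a $C^1$ graph tangent to
$\nu^\perp$. We can therefore fix $r<\frac12e^{-12K}$ so small that
$\bar\sU\setminus\{0\}\subset\sO\cap B_\delta(0)$ and \eqref{eq:K} holds on
$\sU$.
\end{step}

\begin{step}[The barrier is strictly $A$-subharmonic]
\label{step:barrier}
For $0\leq s\leq r$, define
\[
\rho:=\sqrt{|x|^2+s^2},\qquad \psi:=\langle x,\nu\rangle-\kappa\rho,\qquad
\ell:=\log(1/\rho),\qquad h_s:=\psi\ell,
\]
with $h_0(0):=0$. On $\bar\sU$ we have $\ell>12K$ and
$|h_s|\leq2\rho\log(1/\rho)<1$. In particular, $h_s(x)$ is continuous on
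$\bar\sU\times[0,r]$ as a function of $(x,s)$.

Let $s>0$, so that $h_s\in C^\infty(\RR^d)$. With $q:=x/\rho$, we have
$|q|\leq1$ and
\[
D\psi=\nu-\kappa q,\quad D^2\psi=-\frac{\kappa}{\rho}(I-q\otimes q),\quad
D\ell=-\frac q\rho,\quad D^2\ell=-\frac{I-2q\otimes q}{\rho^2}.
\]
Both $I-q\otimes q$ and $I-2q\otimes q$ have norm at most $1$, while
$|\psi|\leq2\rho$ and $|D\psi|\leq2$. The product rule now gives, on $\sU$,
\[
|Dh_s-\ell\nu|\leq\kappa\ell+2,\qquad
|x|\,|D^2h_s|\leq\rho|D^2h_s|\leq\kappa\ell+6.
\]
Since also $|h_s-h_s(0)|\leq2$, we conclude from \eqref{eq:K} that
\begin{align*}
A\bigl(h_s-h_s(0)\bigr)
&\leq-\ell\langle b,\nu\rangle
+(\kappa\ell+6)\Bigl(\frac{\tr a}{|x|}+|b|+|c|\Bigr)\\
&\leq\Bigl(6K-\frac\ell2\Bigr)\langle b,\nu\rangle<0\quad\text{on }\sU.
\end{align*}
\end{step}

\begin{step}[The maximum is interior]
The cap $\Gamma:=\bar\sU\cap\{|x|=r\}$ is a compact subset of
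$\sO\cap B_\delta(0)$, so $\eps:=\min_\Gamma(u(0)-u)$ is positive. We have
$h_0<1$ on $\Gamma$. On the rest of $\partial\sU$, we have $h_0=0$ and
$u\leq u(0)$. Hence
\[
u+\eps h_0\leq u(0)\quad\text{on }\partial\sU.
\]
On the axis, $h_0(\tau\nu)/\tau=(1-\kappa)\log(1/\tau)\to+\infty$ as
$\tau\downarrow0$. By \eqref{eq:slope}, there is thus a point $y=\tau\nu\in\sU$
with
\[
(u+\eps h_0)(y)>u(0).
\]
As $s\downarrow0$, the functions $h_s-h_s(0)$ converge to $h_0$ uniformly on
$\bar\sU$. For small $s>0$, the functions
\[
w:=\eps\bigl(h_s-h_s(0)\bigr)\quad\text{and}\quad v:=u+w
\]
therefore obey $v(y)>\max_{\partial\sU}v\geq v(0)=u(0)$. So the maximum of $v$
over $\bar\sU$ exceeds $u(0)$ and is attained in $\sU$. Finally, $w(0)=0$, and
$Aw<0$ on $\sU$ by Step \ref{step:barrier}.\qedhere
\end{step}
\end{proof}

\subsection{Strong and weak maximum principles}
We recall the classical strong maximum principle
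\cite[Theorems 3.5 and 9.6]{GT}. Let \eqref{eq:interior} hold on a domain, and
let $u$ in $C^2$ or $W^{2,d}_{\loc}$ obey $Au\leq0$ there. If $u$ attains a
maximum $M$ in that domain, and $M\geq0$ or $c=0$, then $u$ is constant.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
If $u$ is not constant, then $u<M$ on $\sO$ by the classical result, and so
$u(\bar x)=M$ for some $\bar x\in\partial_0\sO$. Theorem \ref{thm:elliptic}
provides $v$ with $Av<0$ on $\sU$ and an interior maximum greater than
$M=v(\bar x)$. The classical result makes $v$ constant on $\sU$, and hence on
$\bar\sU$, a contradiction.
\end{proof}

\begin{cor}[Weak maximum principle for the operator $A$]
\label{cor:weak}
Let $\sO$ be a bounded domain, with $\partial_0\sO$ and $A$ as in Theorem
\ref{thm:strong}. Assume that $\partial_0\sO\neq\partial\sO$ or that $c$ is not
(almost) everywhere zero. Let $u$ in $C^2(\sO)$ or $W^{2,d}_{\loc}(\sO)$ be
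locally Lipschitz on $\underline\sO$. If $Au\leq0$, and $\limsup u\leq0$ at each
point of $\partial\sO\setminus\partial_0\sO$, then $u\leq0$.
\end{cor}

\begin{proof}
Suppose that $M:=\sup_\sO u>0$. A maximizing sequence has a limit point in
$\bar\sO$, which must lie in $\underline\sO$. Thus $M$ is finite and attained,
and $u\equiv M$ by Theorem \ref{thm:strong}. This forces
$\partial_0\sO=\partial\sO$, and $cM=Au\leq0$ forces $c=0$, contrary to our
assumption.
\end{proof}

\begin{rmk}[Other forms of the weak maximum principle]
Corollary \ref{cor:weak} imposes the boundary inequality on all of
$\partial\sO\setminus\partial_0\sO$, as in \cite[Definition 2.13]{F}, whereas
\cite[Theorems 2.9 and 2.10]{F} omit the edge of $\partial_0\sO$. We make no
claim about that refinement. Nor do we treat the variant \cite[Theorem 1.9]{F},
in which $b^\perp\geq0$ and $c$ is locally bounded away from zero in the
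interior. That variant needs a further hypothesis at the boundary: on $(0,1)$,
the positive function $u=\sinh(1-x)$ obeys $-xu''+xu=0$ and $u(1)=0$.
\end{rmk}

\section{Maximum principles for the parabolic operator}
\label{sec:parabolic}

\subsection{Moving the maximum into the interior}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
On smooth functions, $L$ is the operator \eqref{eq:A} in the $d+1$ variables
$(t,x)$ with coefficients
\[
\hat a=\begin{pmatrix}0&0\\0&a\end{pmatrix},\qquad \hat b=(1,b),\qquad\hat c=c.
\]
The inward normal to $\partial\sQ$ near $\bar P$ is $(0,\vec n)$, so
$\hat b^\perp=b^\perp$ and $\hat b^\parallel=(1,b^\parallel)$. Also,
$|\hat a|\leq K_0|x-\bar x|\leq K_0|P-\bar P|$. Thus \eqref{eq:H} holds in
$\RR^{d+1}$ with $K_0+1$ in place of $K_0$, and Theorem \ref{thm:elliptic}
gives $\sV$ and $w$.
\end{proof}

\subsection{Strong maximum principle}
We again recall the classical result. Let \eqref{eq:interior} hold on
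$Z=(t_1,t_2)\times\Omega$, where $\Omega$ is a domain, and let $u$ in $C^2(Z)$
or $W^{2,d+1}_{\loc}(Z)$ obey $Lu\leq0$. If $u$ attains its maximum $M$ at
$(t',x')\in Z$, and $M\geq0$ or $c=0$, then $u=M$ on $[t',t_2)\times\Omega$. For
$C^2$ functions this is due to Nirenberg \cite{Nirenberg}. For Sobolev functions
it is the standard consequence of the Krylov--Safonov weak Harnack inequality
\cite[Chapter VII]{Lieberman}, applied to $M-u$. The following corresponds to
\cite[Theorems 3.11 and 3.19]{F}.

\begin{thm}[Strong maximum principle for the operator $L$]
\label{thm:strong_parabolic}
Assume \eqref{eq:interior} on $\sQ$, and \eqref{eq:H} at each point of
$\partial_0\sQ$. Let $u$ in $C^2(\sQ)$ or $W^{2,d+1}_{\loc}(\sQ)$ be locally
Lipschitz on $\underline\sQ$, with $Lu\leq0$. Suppose that $u$ attains a maximum
$M$ over $\underline\sQ$ at $P^0$, and that $M\geq0$ or $c=0$. Then $u=M$ along
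every continuous curve in $\underline\sQ$ that starts at $P^0$ and on which $t$
is non-decreasing.
\end{thm}

\begin{proof}
Let $\bar P=(\bar t,\bar x)\in\underline\sQ$ be any point with $u(\bar P)=M$. We
claim that there are points $P_k\in\sQ$ with $P_k\to\bar P$ and $u(P_k)=M$. This
is clear if $\bar P\in\sQ$. If $\bar P\in\partial_0\sQ$ and the claim fails, then
Theorem \ref{thm:parabolic} provides $v$ with $Lv<0$ on $\sV$ and an interior
maximum greater than $M$. By the classical result, $v$ equals that maximum on an
open set. There $Lv=cv\geq0$, a contradiction.

Using \eqref{eq:product} if $\bar P\in\partial_0\sQ$, choose a neighborhood of
$\bar P$ that meets $\sQ$ in a set $(t_1,t_2)\times\Omega$, with $\Omega$ a
domain. The classical result, applied at the points $P_k$, gives $u=M$ on
$(\bar t,t_2)\times\Omega$. By continuity, $u=M$ at all points of
$\underline\sQ$ near $\bar P$ with $t\geq\bar t$.

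Along a curve as in the statement, the set of parameters at which $u=M$ is
therefore closed, contains the initial parameter, and is open to the right. It
is thus the whole parameter interval.
\end{proof}

\end{document}
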